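\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Isolated singularities of Kapustin--Witten fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the critical rate of blow-up of the Higgs field $\phi$ at a point singularity of the Kapustin--Witten equations, for every compact structure group and every Riemannian metric. For the equations $F_A-\phi\wedge\phi+*d_A\phi=0$, $d_A^*\phi=0$, the singularity is removable if and only if $|\phi|=o(r^{-3})$, or equivalently $\phi\in L^{4/3}$. No hypothesis is made on the connection. For the other finite nonzero values of the twisting parameter, the critical exponent is again $3$.
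\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Kapustin--Witten equations and backgrounds}
Let $G\subset U(Q)$ be a compact Lie group, whose Lie algebra $\g$ carries the inner product $\langle X,Y\rangle=-\tr XY$. Let $P$ be a principal $G$-bundle over an oriented Riemannian $4$-manifold $(M,g)$. Consider a connection $A$ on $P$ and a Higgs field $\phi\in\Omega^1(\ad P)$, and write $(\phi\wedge\phi)_{ij}=[\phi_i,\phi_j]$. We call $(A,\phi)$ a Kapustin--Witten (KW) field with parameter $t$ if
\begin{equation}\label{KW}
\begin{cases}
(F_A-\phi\wedge\phi+t\,d_A\phi)^+=0,\\
(F_A-\phi\wedge\phi-t^{-1}d_A\phi)^-=0,\\
d_A^*\phi=0.
\end{cases}
\end{equation}
Here $t\in\R\cup\{\infty\}$. For $t=0$ the second equation means $(d_A\phi)^-=0$, and for $t=\infty$ the first means $(d_A\phi)^+=0$. For $t=\pm1$ the first two equations combine into
\begin{equation}\label{KW1}
F_A-\phi\wedge\phi\pm*d_A\phi=0.
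\end{equation}

Kapustin and Witten \cite{KW} introduced these equations in their study of the geometric Langlands program. The case \eqref{KW1} underlies Witten's approach to the Jones polynomial \cite{W,MW}. Gagliardo and Uhlenbeck \cite{GU} explained that \eqref{KW} plays the role of the self-duality equation for the complex connection $A+\sqrt{-1}\phi$.

The theory of point singularities in gauge theory starts from Uhlenbeck's theorem \cite{U82} that a Yang--Mills connection of finite energy extends across a point in dimension $4$. Parker \cite{P} allowed coupled fields of finite energy, and Uhlenbeck \cite{U85} later found a good gauge for any connection with $L^2$ curvature on a punctured ball. R{\aa}de \cite{R} and Smith--Uhlenbeck \cite{SU} gave proofs of removability by differential inequalities, in which a refined Kato inequality supplies the sharp exponent. These results start from a bound on the curvature.

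For KW fields with $t\ne0,\infty$, the Higgs field determines the curvature, so one can ask for a criterion involving $\phi$ alone. A first answer comes from the Bochner formula on which Taubes based his estimates \cite{T1,T2}. It makes $|\phi|$ subharmonic up to a lower order term, and so $\phi$ is bounded as soon as $|\phi|=o(r^{-2})$, where $r$ is the distance to the singular point. On the other hand, let $\Gamma\sim r^{-2}$ be a local Green's function and let $0\neq\xi\in\g$. Then
\begin{equation}\label{example}
A=0,\qquad \phi=\xi\,d\Gamma
\end{equation}
solves \eqref{KW} for every $t$, and $|\phi|\sim r^{-3}$. This leaves the question of whether a nonabelian solution can blow up at a rate between $r^{-2}$ and $r^{-3}$. The refined Kato inequality does not decide it, since it requires control of $d_A\phi$, and here $d_A\phi$ is tied to the unknown curvature. We are not aware of an earlier result in this range. The purpose of this paper is to answer the question.

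\subsection{KW fields with isolated singularities}
The problem is local, and \eqref{KW} is invariant under constant rescalings of $g$. We therefore work in normal coordinates $x$ on the closed unit ball $B_1$, with $r=|x|$, and we put $B_R^*=B_R\setminus\{0\}$. All fields are smooth on $B_1^*$.

Our main estimate is the following.

\begin{thm}\label{main}
Let $(A,\phi)$ be a KW field on $B_1^*$ which satisfies one of the following conditions as $r\to0$:
\begin{itemize}
\item[$(a)$] growth bound I: $|\phi|=o(r^{-3})$, and either $t=\pm1$ or $F_A\in L^2$;
\item[$(b)$] growth bound II: $|\phi|=O(r^{-3+\delta})$ for some $\delta>0$.
\end{itemize}
Then
\begin{equation}\label{conclusion}
\sup_{B_1^*}|\phi|+\int_{B_1^*}|\n_A\phi|^2<\infty.
\end{equation}
\end{thm}

Case $(b)$ uses only the second order equation satisfied by the Higgs field. It is a special case of the next theorem, in which the connection is arbitrary. Put
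\[
\cM\xi=-\sum_i[\phi_i,[\phi_i,\xi]],\qquad\text{so that}\qquad\langle\cM\xi,\xi\rangle=\sum_i|[\phi_i,\xi]|^2 .
\]

\begin{thm}\label{any}
Let $A$ be any smooth connection over $B_1^*$, and suppose that
\begin{equation}\label{second}
\n_A^*\n_A\phi+\cM\phi+\Ric(\phi)=0,\qquad d_A^*\phi=0 .
\end{equation}
If $|\phi|=O(r^{-3+\delta})$ for some $\delta>0$, then \eqref{conclusion} holds.
\end{thm}

Without the condition $d_A^*\phi=0$ the critical exponent would be $2$, as the field $\xi\,r^{-2}dx^1$ on $\R^4$ shows.

From Theorem \ref{main} we deduce a removable singularity theorem.

\begin{thm}\label{remove}
Let $(A,\phi)$ be a KW field on $B_1^*$ which satisfies growth bound I or II. If $t=0$ or $t=\infty$, assume also that $F_A\in L^2$. Then, after a gauge transformation, $(A,\phi)$ extends to a smooth KW field on $B_1$.
\end{thm}

In particular, removability can be read off from the integrability of the Higgs field.

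\begin{cor}\label{Lp}
Suppose that $t=\pm1$ and $q=\frac43$, or that $t\neq0,\infty$ and $q>\frac43$.
\begin{itemize}
\item[$(1)$] A KW field on $B_1^*$ has a removable singularity if and only if $\phi\in L^q$.
\item[$(2)$] If $M$ is closed and $(A,\phi)$ is a KW field on the complement of a finite subset with $\phi\in L^q$, then $A+\sqrt{-1}\phi$ extends to a flat connection over $M$.
\end{itemize}
\end{cor}

\begin{rem}
By \eqref{example}, the exponents $3$ and $\frac43$ are optimal for every $t$, and $L^{4/3}$ cannot be replaced by weak $L^{4/3}$. For $t=0,\infty$ a curvature hypothesis is needed in Theorem \ref{remove}, since every singular instanton of the appropriate duality gives a solution with $\phi=0$. For $t\ne\pm1$ and infinite curvature energy we obtain the critical exponent, but we do not decide the endpoint case $|\phi|=o(r^{-3})$.
\end{rem}

We now describe the proof. Split $\phi$ into its radial component $s=\phi(r\partial_r)$ and its tangential part $\beta$. Since $\phi$ is coclosed, $s$ solves a linear equation with a good sign, and this makes $s$ a lower order term. Up to such terms, $\beta$ is then a coclosed $1$-form on each sphere. An ordinary coclosed $1$-form on $\Sp$ satisfies
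\begin{equation}\label{Killing}
\int_{\Sp}|\n\beta|^2\ge2\int_{\Sp}|\beta|^2,
\end{equation}
with equality for Killing forms. This gain is exactly what raises the exponent from $2$ to $3$. It is also the mechanism behind the improved Hardy inequalities for divergence-free fields \cite{CM}.

For $\ad P$-valued forms, \eqref{Killing} acquires a curvature term. We remove this term in two ways. When $t=\pm1$, the equation turns it into the radial derivative of a cubic integral, which is controlled by the commutator $\beta\wedge\beta$ with the power $\frac32$. For a general connection we argue by compactness. Large, almost commuting forms converge to multivalued forms, as in the work of Taubes \cite{T1}, and we show that \eqref{Killing} survives in the limit. In both cases a weighted estimate of Agmon type \cite{Ag} gives $|\phi|=o(r^{-2})$, and the maximum principle finishes the proof.

The paper is arranged as follows. Section \ref{s:pre} contains the Bochner formula, the estimate of the radial component and the basic weighted inequality. Section \ref{s:sphere} contains the inequalities on $\Sp$. We treat growth bound I in Section \ref{s:I} and growth bound II in Section \ref{s:II}. Theorem \ref{remove} and Corollary \ref{Lp} are proved in Section \ref{s:remove}.

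\section{Preliminaries}\label{s:pre}

We write $\n$ for $\n_A$. Constants $C$ may depend on the metric and on the solution, but not on $r$ or on test functions.

\subsection{Bochner formula for KW fields}
The following fact is well known \cite{KW,GU,T1}. We recall the computation.

\begin{lem}\label{bochner}
Every KW field satisfies \eqref{second}.
\end{lem}
\begin{proof}
Put $\Omega=F_A-\phi\wedge\phi$ and $H=d_A\phi$. The Bianchi and Jacobi identities give $d_A\Omega=-[H\wedge\phi]$ and $d_AH=[\Omega\wedge\phi]$. If $t\neq0,\infty$, then $\Omega=-a{*H}-bH$, where $a=\frac12(t+t^{-1})$ and $b=\frac12(t-t^{-1})$. Since $a^2-b^2=1$,
\[
a\,d_A{*H}=[(H-b\Omega)\wedge\phi]=a[(aH+b{*H})\wedge\phi]=-a[*\Omega\wedge\phi].
\]
Thus $d_A{*H}=-[*\Omega\wedge\phi]$. This also holds for $t=0,\infty$, where $*H=\pm H$ and $*\Omega=\mp\Omega$. In components it reads $(d_A^*d_A\phi)_j=\sum_i[\Omega_{ij},\phi_i]$. As $d_A^*\phi=0$, the Weitzenb\"ock formula gives
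\[
(d_A^*d_A\phi)_j=(\n^*\n\phi+\Ric(\phi))_j+\sum_i[F_{ij},\phi_i].
\]
Subtracting the two expressions yields \eqref{second}.
\end{proof}

Let $\phi$ solve \eqref{second}. By Kato's inequality, $\Delta|\phi|\ge-C|\phi|$ in the weak sense. Let $U_\rho=\{\rho/e<r<\rho\}$ and $U_\rho'=\{\rho/4<r<2\rho\}$. The mean value inequality for subsolutions gives
\begin{equation}\label{mean}
\sup_{U_\rho}|\phi|\le C_q\,\rho^{-4/q}\norm{\phi}_{L^q(U_\rho')}\qquad(q\geq1).
\end{equation}
If $\eta$ is a Lipschitz function with compact support in the open punctured ball, then pairing \eqref{second} with $\eta^2\phi$ gives
\begin{equation}\label{agmon}
\int|\n(\eta\phi)|^2+2\eta^2|\phi\wedge\phi|^2+\eta^2\Ric(\phi,\phi)=\int|d\eta|^2|\phi|^2 .
\end{equation}
In particular,
\begin{equation}\label{cacc}
\int_{U_\rho}|\n\phi|^2+|\phi\wedge\phi|^2\le C\rho^{-2}\int_{U'_\rho}|\phi|^2 .
\end{equation}

\begin{lem}\label{elementary}
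If $\phi$ solves \eqref{second} and $|\phi|=o(r^{-2})$, then \eqref{conclusion} holds.
\end{lem}
\begin{proof}
On a small ball the operator $\Delta+C$ satisfies the maximum principle and has a positive Green's function $\Gamma\sim r^{-2}$. Let $v$ be the bounded solution of $(\Delta+C)v=0$ with boundary values $|\phi|$. Then $|\phi|\le v+\ep\Gamma$ for every $\ep>0$, so $\phi$ is bounded. Now \eqref{cacc} gives $\int_{U_\rho}|\n\phi|^2\le C\rho^2$, and we sum over $\rho=e^{-j}$.
\end{proof}

In the rest of this section we assume that $\phi$ solves \eqref{second} and that $|\phi|=o(r^{-3})$.

\subsection{The radial component}
Let $X=r\partial_r$ and $s=\phi(X)$.

\begin{lem}\label{radial}
For small $\rho$ we have
\[
\int_{U_\rho}|\n s|^2+\rho^{-2}|s|^2\le C\rho^{2/3}.
\]
\end{lem}
\begin{proof}
In normal coordinates $\n X=\mathrm{Id}+O(r^2)$ and $\n^2X=O(r)$. By the product rule and both equations in \eqref{second},
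\begin{equation}\label{seq}
\n^*\n s+\cM s=h,\qquad |h|\le C(r^2|\n\phi|+r|\phi|).
\end{equation}
By \eqref{cacc}, $\int_{U_\rho}|h|^2\le C$. Hence $\int_{U_\rho}|h|^{3/2}\le C\rho$, and so $h\in L^{3/2}(B_{1/2})$. Let $w\ge0$ solve $-\Delta w=|h|$ on $B_{1/2}$ with zero boundary values. Then $w\in W^{2,3/2}\subset L^6$.

Since $\cM\ge0$, Kato's inequality shows that $|s|-w$ is subharmonic on $B_{1/2}^*$. It is bounded above by $|s|=o(r^{-2})$. Comparing with a Green's function, we get $|s|\le w+C$. So $s\in L^6$, and $\int_{U'_\rho}|s|^2\le C\rho^{8/3}$. Finally, pairing \eqref{seq} with $s$ times the square of a cut-off function gives
\[
\int_{U_\rho}|\n s|^2\le C\int_{U'_\rho}\rho^{-2}|s|^2+|s||h|\le C(\rho^{2/3}+\rho^{4/3}).\qedhere
\]
\end{proof}

\subsection{Cylindrical coordinates}
Write $x=e^{-\tau}\theta$ with $\theta\in\Sp$, and
\[
\phi=-s\,d\tau+\beta(\tau),
\]
where $\beta(\tau)$ is an $\ad P$-valued $1$-form on $\Sp$. A dot denotes the covariant $\tau$-derivative. We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product on the round unit sphere. Inside these symbols, $\n$ and $\dv$ are the operators on the sphere defined by the restriction of $A$. With $*$ the Hodge star of $\Sp$, put
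\[
N=\norm{\beta}^2,\qquad c=*(\beta\wedge\beta),\qquad f=*(F_A|_{\{\tau\}\times\Sp}).
\]

We call a locally integrable function $\err\ge0$ on $[1,\infty)$ an \emph{error term} if
\begin{equation}\label{errdef}
\int_\tau^{\tau+1}\err=o(e^{2\tau})\qquad\text{as }\tau\to\infty .
\end{equation}
The symbol $\err$ may change from line to line, but it never depends on a test function. By Lemma \ref{radial}, the function $\norm{s}^2+\norm{\dot s}^2+\norm{\n s}^2$ is an error term, because its integral over $[\tau,\tau+1]$ is $O(e^{4\tau/3})$. Let
\[
\cE(\tau)=r^4\int_{\Sp}\big(|\n\phi|^2+|\phi\wedge\phi|^2+r^{-2}|\phi|^2\big)(r\theta)\,d\theta,\qquad r=e^{-\tau},
\]
with norms and derivatives taken in the metric $g$. By \eqref{cacc}, $\int_\tau^{\tau+1}\cE=o(e^{4\tau})$. Therefore $e^{-2\tau}\cE$ is an error term.

The metric $g$ differs from the Euclidean metric by $O(r^2)$, and its Christoffel symbols are $O(r)$. The Euclidean divergence of $\phi$ equals $r^{-2}(-\dot s+2s+\dv\beta)$, and it is $O(r^2|\n\phi|+r|\phi|)$ because $d_A^*\phi=0$. Hence
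\begin{equation}\label{div}
\norm{\dv\beta}^2\le C(\norm{\dot s}^2+\norm{s}^2+e^{-4\tau}\cE)\le\err .
\end{equation}

\begin{lem}\label{weighted}
For every Lipschitz function $\eta(\tau)$ which vanishes outside a bounded subset of $(1,\infty)$,
\begin{equation}\label{basic}
\int\eta^2\big(\norm{\n\beta}^2+2N+2\norm{c}^2\big)-\dot\eta^2N\,d\tau\le\int(\eta^2+\dot\eta^2)\,\err\,d\tau .
\end{equation}
\end{lem}
\begin{proof}
In \eqref{agmon}, drop the Ricci term and replace $g$ by the Euclidean metric. The resulting error is at most $C\int(\eta^2+\dot\eta^2)e^{-2\tau}\cE\,d\tau$.

Let $\Phi=r(\phi_1,\dots,\phi_4)$ be the rescaled Cartesian components of $\phi$. Identifying $\beta$ with a tangent vector, we have $\Phi=s\theta+\beta$. In the Euclidean metric,
\begin{align*}
\int|\n(\eta\phi)|^2\,dx&=\int\norm{(\eta\Phi)^{\textstyle\cdot}+\eta\Phi}^2+\eta^2\norm{\n\Phi}^2\,d\tau\\
&\ge\int\eta^2\big(\norm{\Phi}^2+\norm{\n\Phi}^2\big)\,d\tau,
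\end{align*}
since the cross term is a total derivative. Similarly,
\[
\int|d\eta|^2|\phi|^2dx=\int\dot\eta^2(N+\norm{s}^2)\,d\tau,\qquad
\int\eta^2|\phi\wedge\phi|^2dx\ge\int\eta^2\norm{c}^2d\tau .
\]
For $Y$ tangent to the sphere, $\n_Y\Phi=(\n_Ys-\beta(Y))\theta+(\n_Y\beta+sY)$. Integrating by parts on the sphere, we obtain
\[
\norm{\n\Phi}^2=\norm{\n\beta}^2+N+\norm{\n s}^2+3\norm{s}^2+4(s,\dv\beta)\ge\norm{\n\beta}^2+N-\err .
\]
Together with $\norm{\Phi}^2\ge N$, these relations give \eqref{basic}.
\end{proof}

\section{Inequalities on the three-sphere}\label{s:sphere}

In this section $A$ is any smooth connection on a $G$-bundle over the round $\Sp$, and $\beta$ is any smooth $\ad P$-valued $1$-form. As before, $c=*(\beta\wedge\beta)$ and $f=*F_A$.

\subsection{An inequality with a curvature term}

\begin{lem}\label{curv}
We have $\norm{\n\beta}^2\ge2\norm{\beta}^2+2(f,c)-\norm{\dv\beta}^2$.
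\end{lem}
\begin{proof}
We integrate by parts twice and use $\Ric=2$ and $\langle[F_{ij},\beta_i],\beta_j\rangle=\langle F_{ij},[\beta_i,\beta_j]\rangle$. This gives
\[
\int_{\Sp}\sum_{i,j}\langle\n_i\beta_j,\n_j\beta_i\rangle=\norm{\dv\beta}^2-2\norm{\beta}^2-2(f,c).
\]
The left side is at least $-\norm{\n\beta}^2$.
\end{proof}

\subsection{An inequality for the cubic form}

\begin{lem}\label{cubic}
There is a constant $C(Q)$ such that for all $X,Y,Z\in\mathfrak u(Q)$,
\[
|\langle X,[Y,Z]\rangle|\le C(Q)\,m^{3/2},\qquad m=|[X,Y]|+|[Y,Z]|+|[Z,X]| .
\]
\end{lem}
\begin{proof}
We may assume that $m>0$ and that $X$ is diagonal. Order the eigenvalues of $\sqrt{-1}X$, and divide them into clusters at each consecutive gap larger than $\sqrt m$. Denote by superscripts $d$ and $o$ the block diagonal and off-diagonal parts of a matrix with respect to these clusters. We can write $X=X_0+X_1$, where $X_0$ is scalar on each block and $|X_1|\le C\sqrt m$.

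Eigenvalues in different clusters differ by more than $\sqrt m$, so $|Y^o|\le\sqrt m$ and $|Z^o|\le\sqrt m$. The identity $[Y^d,Z^d]=([Y,Z]-[Y^o,Z^o])^d$ then gives $|[Y^d,Z^d]|\le3m$. Finally,
\[
\langle X,[Y,Z]\rangle=\langle[X,Y],Z\rangle=\langle[X,Y]^o,Z^o\rangle+\langle X_1,[Y^d,Z^d]\rangle,
\]
and both terms are at most $Cm^{3/2}$ in absolute value.
\end{proof}

\subsection{An inequality without curvature}
We use Almgren's space $\mathcal A_Q(\R^4)$ of unordered $Q$-tuples $\om=\sum_l[\![\om^l]\!]$. We need the following standard facts about $Q$-valued maps on $\Sp$.
\begin{itemize}
\item[(Q1)] There are finitely many vectors $e\in\R^4$ such that $\om\in W^{1,2}$ if and only if, for each of them, the numbers $e\cdot\om^l$, arranged in increasing order, are $W^{1,2}$ functions. Such a map has approximate differentials $D\om^l$ almost everywhere, and $D\om^l=D\om^{l'}$ almost everywhere on the set where $\om^l=\om^{l'}$. See \cite[Chapter 2]{DS1}.
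\item[(Q2)] If $\om\in W^{1,2}$, then for large $\Lambda$ there is a map $\om_\Lambda$, with supremum and Lipschitz constant at most $C\Lambda$, which agrees with $\om$ outside a set of measure $o(\Lambda^{-2})$. This is the usual Lipschitz truncation by the maximal function; see \cite{DS1}.
\item[(Q3)] The graph of a Lipschitz $Q$-valued map on a closed oriented manifold is an integral current without boundary, and integration over it is the sum over the sheets. See \cite{DS2}.
\end{itemize}

\begin{lem}\label{Qbochner}
Let $\om\in W^{1,2}(\Sp,\mathcal A_Q(\R^4))$. Suppose that $\om^l(\theta)\cdot\theta=0$ and $\dv\om^l=0$ almost everywhere, for all $l$. Then
\[
\int_{\Sp}\sum_l|D\om^l|^2\ge3\int_{\Sp}\sum_l|\om^l|^2 .
\]
\end{lem}
\begin{proof}
For a single tangent vector field $v$, put
\[
J(v)=\sum_{i,j}\n_iv_j\n_jv_i-(\dv v)^2+2|v|^2=\dv(\n_vv-v\dv v).
\]
The $2$-form dual to $\n_vv-v\dv v$ is $\pm\sum\epsilon_{abc}\,v^a\,\n v^b\wedge e^c$, where $e^c$ is an orthonormal coframe. It is the pull-back by $v$ of a smooth $2$-form $\alpha$ on $T\Sp$. So $J(v)\,d\theta=v^*d\alpha$, and (Q3) gives $\int\sum_lJ(\om^l)=0$ for every Lipschitz $Q$-valued tangent field.

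Apply this to the tangential projection of the map $\om_\Lambda$ in (Q2). On the set where it differs from $\om$, the integrand is $O(\Lambda^2)$, and this set has measure $o(\Lambda^{-2})$. Letting $\Lambda\to\infty$, we get $\int\sum_lJ(\om^l)=0$ for the given $\om$. Since $\dv\om^l=0$, it follows that $\int\sum_l|\n\om^l|^2\ge2\int\sum_l|\om^l|^2$. To conclude, note that $|D\om^l|^2=|\n\om^l|^2+|\om^l|^2$.
\end{proof}

\begin{lem}\label{free}
For every $\ep\in(0,1)$ there is a constant $C(\ep,Q)$, independent of $A$, such that
\[
(2-\ep)\norm{\beta}^2\le\norm{\n\beta}^2+\norm{c}^2+C(\ep,Q)\big(\norm{\dv\beta}^2+1\big).
\]
\end{lem}
\begin{proof}
Suppose that $(A_\nu,\beta_\nu)$ violates the inequality with constant $\nu$, for $\nu=1,2,\dots$. Then $\norm{\beta_\nu}\to\infty$. The bundles over $\Sp$ are trivial, so we may regard $\psi_\nu=\sqrt{-1}\beta_\nu/\norm{\beta_\nu}$ as a tangent vector field with Hermitian matrix coefficients. For $e\in\R^4$, let $\psi_\nu(e)$ be the Hermitian matrix $e\cdot\psi_\nu$. With $e_1,\dots,e_4$ the standard basis, we have $\norm{\psi_\nu}=1$ and
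\begin{equation}\label{contra}
\begin{gathered}
\sum_j\norm{\n(\psi_\nu(e_j))}^2=\norm{\n\psi_\nu}^2+1\le3-\ep,\\
\norm{\dv\psi_\nu}\to0,\qquad\norm{[\psi_\nu(e_i),\psi_\nu(e_j)]}\to0 .
\end{gathered}
\end{equation}
We proceed in two steps.

\medskip
\noindent\emph{Step 1: A multivalued limit.}

Let $\mu^\nu_1(e)\le\dots\le\mu^\nu_Q(e)$ be the eigenvalues of $\psi_\nu(e)$. By parallel transport and the Hoffman--Wielandt inequality, they are Lipschitz functions with
\begin{equation}\label{HW}
\sum_k|d\mu_k^\nu(e)|^2\le|\n(\psi_\nu(e))|^2 .
\end{equation}
Fix a countable dense set $\mathcal D\subset\R^4$ which contains the $e_j$ and the vectors in (Q1). Pass to a subsequence such that, for all $e\in\mathcal D$, the functions $\mu^\nu_k(e)$ converge to some $\mu_k(e)$ weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere. We may also assume that the commutators in \eqref{contra} tend to zero almost everywhere.

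Let $\tilde\psi_\nu(\theta)$ be a measurable choice of a commuting Hermitian $4$-tuple nearest to $(\psi_\nu(e_j)(\theta))_j$. At almost every $\theta$ the latter tuples are bounded, and all their limit points commute. Hence $\psi_\nu-\tilde\psi_\nu\to0$ almost everywhere. A $Q$-point is determined by its projections onto a dense set of directions. So the joint spectrum of $\tilde\psi_\nu(\theta)$ converges to a $Q$-point $\om(\theta)$, whose ordered projections onto $e\in\mathcal D$ are the $\mu_k(e)(\theta)$.

By (Q1), $\om\in W^{1,2}$. Since $\psi_\nu(\theta)$ is tangent to the sphere, $\om^l(\theta)\cdot\theta=0$. Moreover, by \eqref{contra} and \eqref{HW},
\begin{equation}\label{limit}
\int_{\Sp}\sum_l|\om^l|^2=1,\qquad
\int_{\Sp}\sum_l|D\om^l|^2=\sum_{j,k}\norm{d\mu_k(e_j)}^2\le3-\ep .
\end{equation}

\medskip
\noindent\emph{Step 2: Each sheet is divergence-free.}

Fix $\chi\in C_c(\R^4)$ and a smooth tangent vector field $Y$. We claim that for every $e\in\R^4$,
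\begin{equation}\label{weak}
\tr\big(\chi(\tilde\psi_\nu)\,\n_Y(\psi_\nu(e))\big)\rightharpoonup\sum_l\chi(\om^l)\,e\cdot D_Y\om^l\quad\text{weakly in }L^2(\Sp).
\end{equation}
Here $\chi(\tilde\psi_\nu)$ is defined by the joint functional calculus. The left side is bounded in $L^2$.

First let $e\in\mathcal D$ and $h\in C_c(\R)$. Then
\begin{equation}\label{weak1}
\begin{aligned}
\tr\big(h(\psi_\nu(e))\,\n_Y(\psi_\nu(e))\big)&=\sum_kh(\mu^\nu_k(e))\,Y\mu^\nu_k(e)\\
&\rightharpoonup\sum_lh(e\cdot\om^l)\,e\cdot D_Y\om^l .
\end{aligned}
\end{equation}
Indeed, both sides of the equality are the derivative along $Y$ of $\tr H(\psi_\nu(e))$, where $H'=h$.

Let $V_e$ be the set of $\theta$ at which the projection onto $e$ separates the distinct points of $\om(\theta)$. Given $\sigma>0$, choose functions $h$ from a countable dense family in $C_c(\R)$. This splits $V_e$ into countably many measurable sets, on each of which a single $h$ satisfies $|h(e\cdot\om^l)-\chi(\om^l)|<\sigma$ for all $l$. On such a set the matrices $\chi(\tilde\psi_\nu)-h(\psi_\nu(e))$ are uniformly bounded, and the upper limit of their norms is at most $C(Q)\sigma$ almost everywhere.

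Test \eqref{weak} against a bounded function $u$ supported in finitely many of these sets. By \eqref{weak1} and dominated convergence, the difference of the two sides is at most $C\sigma\norm{u}$ in the limit, with $C$ independent of $\sigma$ and $u$. Such functions are dense in $L^2(V_e)$, and $\sigma$ is arbitrary. So \eqref{weak} holds in $L^2(V_e)$.

Almost every $\theta$ belongs to $V_e$ for all four vectors $e$ of some basis contained in $\mathcal D$. There are countably many such bases, and both sides of \eqref{weak} are linear in $e$. This proves the claim.

Now take $e=e_j$, let $Y$ be the tangential projection of $e_j$, and sum over $j$. Since $\norm{\dv\psi_\nu}\to0$, we get $\sum_l\chi(\om^l)\dv\om^l=0$ almost everywhere. Let $\chi$ run through a countable dense family, and recall from (Q1) that coinciding sheets have the same differential. It follows that $\dv\om^l=0$ almost everywhere for every $l$. Then Lemma \ref{Qbochner} contradicts \eqref{limit}.
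\end{proof}

\section{Estimates for KW fields: growth bound I}\label{s:I}

\subsection{From a weighted inequality to boundedness}
The next lemma is used under both growth bounds. In it we take $\eta=\zeta^2$, where $\zeta\geq0$ is Lipschitz and vanishes outside a bounded subset of $(1,\infty)$. Note that $\eta^2+\dot\eta^2\le3(\zeta^4+\dot\zeta^4)$.

\begin{lem}\label{ode}
Let $1<\lambda\le2$, and let $\phi$ solve \eqref{second} with $|\phi|=o(r^{-1-\lambda})$. Suppose that there is an error term $\err$ such that for all $\zeta$,
\begin{equation}\label{hardy}
\int(\lambda^2\eta^2-\dot\eta^2)N\,d\tau\le\int(\zeta^4+\dot\zeta^4)\,\err\,d\tau .
\end{equation}
Then \eqref{conclusion} holds.
\end{lem}
\begin{proof}
Fix $\tau_0\ge3$ and $T>\tau_0+2$, and let $I=[\tau_0,\tau_0+1]$. Let $\chi$ be the piecewise linear function which is $1$ on $[2,T]$ and $0$ outside $[1,T+1]$. Choose
\[
\zeta(\tau)=\chi(\tau)\exp\big(-\tfrac\lambda2\operatorname{dist}(\tau,I)\big).
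\]
Then $\lambda^2\eta^2-\dot\eta^2$ equals $\lambda^2$ on $I$ and vanishes on $[2,T]\setminus I$. Also $\dot\eta^2+\zeta^4+\dot\zeta^4\le Ce^{-2\lambda|\tau-\tau_0|}$ everywhere. So \eqref{hardy} gives
\[
\int_IN\le C\int_1^2N+Ce^{-2\lambda(T-\tau_0)}\int_T^{T+1}N+C\int_1^\infty e^{-2\lambda|\tau-\tau_0|}\,\err(\tau)\,d\tau .
\]
By hypothesis $N=o(e^{2\lambda\tau})$, so the middle term tends to zero as $T\to\infty$. By \eqref{errdef} and $\lambda>1$, the last term is $o(e^{2\tau_0})$ as $\tau_0\to\infty$.

Thus $N$ is an error term, and so is $\norm{s}^2$. Returning to the ball, this says that $\int_{U_\rho}|\phi|^2\to0$ as $\rho\to0$. By \eqref{mean} with $q=2$ we get $|\phi|=o(r^{-2})$, and Lemma \ref{elementary} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}: growth bound I}
By Lemma \ref{bochner}, all the results of Section \ref{s:pre} are available. Insert Lemma \ref{curv} and \eqref{div} into \eqref{basic}. We obtain
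\begin{equation}\label{four}
\int(4\eta^2-\dot\eta^2)N+2\eta^2\big(\norm{c}^2+(f,c)\big)\,d\tau\le\int(\zeta^4+\dot\zeta^4)\,\err\,d\tau .
\end{equation}
By Lemma \ref{ode} with $\lambda=2$, it suffices to remove the terms containing $c$.

\medskip
\noindent\emph{Case 1: $F_A\in L^2$.}

The $L^2$ norm of a $2$-form is conformally invariant, so $\int_1^\infty\norm{f}^2d\tau<\infty$. Hence $\norm{f}^2$ is an error term. Since $\norm{c}^2+(f,c)\ge-\frac14\norm{f}^2$, inequality \eqref{hardy} follows.

\medskip
\noindent\emph{Case 2: $t=\pm1$.}

The $d\tau$-component of $d_A\phi$ is $d\tau\wedge(\dot\beta+\n s)$. On $2$-forms, the Hodge star of $g$ agrees with that of the round cylinder up to $O(r^2)$. Restricting \eqref{KW1} to the spheres therefore gives
\[
f=c+\sigma(\dot\beta+\n s)+R,\qquad\norm{R}^2\le Ce^{-4\tau}\cE,
\]
where $\sigma\in\{1,-1\}$ is a fixed sign. In oriented orthonormal frames of $\Sp$, define
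\[
W(\tau)=\int_{\Sp}\langle\beta_1,[\beta_2,\beta_3]\rangle\,d\theta .
\]
The inner product is invariant, so $\dot W=(\dot\beta,c)$. Consequently
\[
(f,c)\ge\norm{c}^2+\sigma\dot W-\norm{c}\big(\norm{\n s}+\norm{R}\big)\ge\sigma\dot W-\err .
\]
By Lemma \ref{cubic} and H\"older's inequality, $|W|\le C\norm{c}^{3/2}$. We integrate by parts and apply Young's inequality with exponents $\frac43$ and $4$:
\[
\Big|\int2\eta^2\dot W\,d\tau\Big|\le8\int\zeta^3|\dot\zeta||W|\,d\tau\le\int2\zeta^4\norm{c}^2+C\dot\zeta^4\,d\tau .
\]
The first term on the right is absorbed by the term $2\eta^2\norm{c}^2$ in \eqref{four}. Constants are error terms, so \eqref{hardy} holds with $\lambda=2$. This proves case $(a)$ of Theorem \ref{main}.\qed

\section{Estimates for KW fields: growth bound II}\label{s:II}

By Lemma \ref{bochner}, case $(b)$ of Theorem \ref{main} is contained in Theorem \ref{any}.

\begin{proof}[Proof of Theorem \ref{any}]
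Choose $\ep\in(0,1)$ so small that $\lambda=\sqrt{4-\ep}>2-\delta$. Then $1<\lambda<2$ and $|\phi|=o(r^{-1-\lambda})$. Apply Lemma \ref{free} on each sphere, with the restriction of $A$ to that sphere. The constant in the lemma does not depend on the connection, and hence not on $\tau$. Together with \eqref{div}, this gives
\[
\norm{\n\beta}^2+\norm{c}^2\ge(2-\ep)N-\err .
\]
Inserting this into \eqref{basic}, we obtain \eqref{hardy} with $\lambda^2=4-\ep$. Lemma \ref{ode} completes the proof.
\end{proof}

\section{The removability of singularities for KW fields}\label{s:remove}

We use the following gauge theorem of Uhlenbeck \cite[Theorem 2.1]{U85}.

\begin{lem}\label{gauge}
There is an $\ep_0>0$ with the following property. If $A$ is a smooth connection on a punctured ball in $\R^4$ with $\int|F_A|^2\le\ep_0$, then $A$ is gauge equivalent, by a $W^{2,2}_{loc}$ gauge transformation on the punctured ball, to a connection of class $W^{1,2}$ on the whole ball which satisfies $d^*A=0$.
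\end{lem}

\begin{proof}[Proof of Theorem \ref{remove}]
By Theorem \ref{main}, $\phi$ is bounded and $\n_A\phi\in L^2$. If $t\ne0,\infty$, then \eqref{KW} gives $|F_A|\le C(|\phi|^2+|d_A\phi|)$. So $F_A\in L^2$ in all cases.

Apply Lemma \ref{gauge} on a small ball. In the new gauge $d\phi_j=\n_A\phi_j-[A,\phi_j]\in L^2$. A point has zero capacity, so $u=(A,\phi)$ is in $W^{1,2}\subset L^4$ on the whole ball. Equations \eqref{KW} and $d^*A=0$ hold almost everywhere, and they have the form
\[
Lu=u\#u,
\]
where $\#$ is bilinear and $L$ is a linear first order operator, both with smooth coefficients. The operator $L$ is elliptic. Indeed, in the variables $A+t\phi$ and $A-t^{-1}\phi$, its symbol at the origin is equivalent to that of $(d^+,d^*)\oplus(d^-,d^*)$. For $t=0,\infty$ the same holds with the variables $A$ and $\phi$.

The remaining argument is standard. Let $\chi$ be a cut-off function supported in a ball $B'$ on which $\norm{u}_{L^4}$ is small. Then $v=\chi u$ solves $Lv=u\#v+u'$ with $u'\in L^4$. If $\mathcal P$ is a parametrix of $L$, then $v\mapsto\mathcal P(1_{B'}u\#v)$ is a contraction on both $L^4$ and $L^{12}$. Hence $v\in L^{12}$, and elliptic bootstrapping shows that $u$ is smooth. Away from the origin the gauge transformation relates two smooth connections, so it is smooth there as well.
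\end{proof}

\begin{proof}[Proof of Corollary \ref{Lp}]
If the singularity is removable, then $\phi$ is bounded. Conversely, if $\phi\in L^q$, then \eqref{mean} gives $|\phi|=o(r^{-4/q})$. This is growth bound I when $q=\frac43$ and $t=\pm1$, and growth bound II when $q>\frac43$. So $(1)$ follows from Theorem \ref{remove}.

For $(2)$, part $(1)$ shows that $(A,\phi)$ extends smoothly over $M$. We then use the vanishing argument of Kapustin and Witten \cite{KW}. Stokes' theorem and \eqref{KW} give
\begin{align*}
0=\int_Md\big\langle\phi\wedge(F_A-\tfrac13\phi\wedge\phi)\big\rangle&=\int_M\big\langle d_A\phi\wedge(F_A-\phi\wedge\phi)\big\rangle\\
&=-\int_Mt\,|(d_A\phi)^+|^2+t^{-1}|(d_A\phi)^-|^2 .
\end{align*}
Hence $d_A\phi=0$, and so $F_A=\phi\wedge\phi$. These two equations say that $A+\sqrt{-1}\phi$ is flat.
\end{proof}

\end{document}
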